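\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\abp{\operatorname{abp}}
\def\uabp{\underline{\operatorname{abp}}}
\def\wid{\operatorname{w}}
\def\uwid{\underline{\operatorname{w}}}
\def\dc{\operatorname{dc}}
\def\udc{\underline{\operatorname{dc}}}
\def\str{\operatorname{str}}
\def\Id{\operatorname{Id}}

\begin{document}

\title{Limits of Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the size of an algebraic branching program for a polynomial cannot be bounded by a constant times its border size. We give explicit quartics that are limits of programs with $O(n)$ vertices but need $\Theta(n\log n)$ vertices to be computed exactly. The ratio is bounded on forms of degree $d$ if and only if $d\leq 3$. The same statements hold for width and for determinantal complexity. The lower bound rests on an inequality for intersections of subspaces in a triple tensor product.
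\end{abstract}

\maketitle

\section{Introduction}

The size and border size of algebraic branching programs (defined below) measure the cost of computing a polynomial exactly and approximately. Valiant's conjecture \cite{Val} says that the first grows super-polynomially for the permanent, and the conjecture of Mulmuley and Sohoni \cite{MS} says that the second does. How far apart the two measures can be is poorly understood. As far as we know, it had not been excluded that they always agree up to a constant factor. In this article we show that they do not, already in degree four.

An {\it algebraic branching program} is a directed acyclic graph with two distinguished vertices, the source and the sink, whose edges are labeled by complex polynomials of degree at most one. It computes the sum, over all paths from the source to the sink, of the product of the labels along the path. Its {\it size} is its number of vertices, and $\abp(P)$ denotes the smallest size of a program computing $P$.

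Two relatives of this measure are also in use. If $P$ is a form of degree $d$, its {\it width} $\wid(P)$ is the smallest $r$ such that $P=M_1M_2\cdots M_d$, where the $M_i$ are matrices of linear forms with at most $r$ rows and columns, $M_1$ is a row and $M_d$ is a column. The {\it determinantal complexity} $\dc(P)$ is the smallest size of a square matrix with entries of degree at most one whose determinant is $P$. One has $\abp(P)\leq (d-1)\wid(P)+2$, and $\dc(P)\leq \abp(P)-1$ by Valiant's construction \cite{Val}.

The {\it border size} $\uabp(P)$ is the smallest $s$ such that $P$ is a coefficientwise limit of polynomials $Q$ with $\abp(Q)\leq s$. One defines $\uwid(P)$ and $\udc(P)$ in the same way. A bound for an exact measure in terms of a border measure is called a {\it de-bordering}. We ask whether branching programs admit a linear de-bordering.

The difficulty is that most lower bounds come from closed conditions, such as the rank of a matrix of derivatives or the dimension of a singular locus, so they apply to limits as well. Arguments that do distinguish a polynomial from its approximations have usually worked only for expressions of nearly minimal size. We need an argument that fails for limits but still applies when the size allowed is any constant times the border size.

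Our results include
\begin{itemize}
\item Explicit quartics with border size at most $4n+2$ and size $\Theta(n\log n)$. Their border width is at most $2n$ and their width is $\Theta(n\log n)$ (Theorem \ref{mainthm}).
\item The same lower bound for their determinantal complexity (Theorem \ref{mainthm}).
\item Proof that, for each of the three measures, the ratio to the border measure is bounded on forms of degree $d$ exactly when $d\leq 3$ (Theorem \ref{dichthm}).
\item Proof that the loss of a factor $h+1$ in removing an approximation of order $h$ is necessary for every $h$, up to an absolute constant (Corollary \ref{ordercor}).
\end{itemize}
The ratio we obtain is logarithmic. Whether size is bounded by a polynomial in border size remains open.

\subsection{Background and previous work}
See \cite{DL} for a survey of de-bordering. In non-commuting variables, Nisan \cite{Nis} showed that the optimal number of vertices in each layer of a homogeneous program is the rank of a matrix. Forbes observed that width and border width therefore coincide in that setting, see \cite{BIMPS}. Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh \cite{BIMPS} proved that this equality fails if one uses the trace of a product of matrices instead, by an example where the gap is at most a factor of two. They also point out that a commutative version of the equality, even with a polynomial loss, would make the conjectures of Valiant and of Mulmuley--Sohoni equivalent.

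Large gaps are known for restricted programs. Those of width two with affine labels cannot compute every polynomial \cite{AW}, while their limits can \cite{BIZ}. This gives no lower bound for programs of unrestricted width.

Landsberg, Manivel and Ressayre \cite{LMR} found forms with $\udc(P)<\dc(P)$. Recently Sheshadri \cite{She} constructed forms of degree $n$ with $\udc(P)=n$ and $\dc(P)\geq 2n-1$, using the degrees of cofactors, and left open whether the gap can be superlinear. Our examples have a superlinear gap in fixed degree, and their approximations use only branching programs.

The relation between branching programs and sums of products of forms of prescribed degrees is studied in \cite{GGIL}. Ballico, Bik, Oneto and Ventura \cite{BBOV} showed that the set of quartics that are sums of three products is not closed, see also \cite{BD}. Their example perturbs an identity among products of quadrics to first order. We also perturb such an identity, but to unbounded order.

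\subsection{Organization}
In \S\ref{examplesect} we define the quartics and write them as limits of commutators. In \S\ref{redsect} we show that a branching program or a determinant for one of them yields three small subspaces of tensor products. In \S\ref{slopesect} we prove the intersection inequality, and in \S\ref{lowersect} we use it to show that these subspaces cannot all be small. We conclude in \S\ref{gapsect} with the separation theorems and the case of degree at most three.

\subsection{Notation}
Vector spaces are complex and finite dimensional. For $A,B,C$ vector spaces and $R\subset A\ot C$, we regard $R\ot B$ as a subspace of $A\ot B\ot C$. The length of a binary word $\nu$ is denoted $|\nu|$, the empty word is $\emptyset$, and $\nu0,\nu1$ are the words obtained by appending a letter. We write $a\succeq\nu$ if the word $a$ begins with $\nu$. Blank entries of matrices are zero.

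\section{Quartics that are limits of commutators}\label{examplesect}

Fix $\ell\geq 1$ and set $n=4^\ell$. Let $a,c$ range over the $n$ binary words of length $2\ell$, and let $\nu$ range over the $2^\ell-1$ binary words of length less than $\ell$. Say the pair $(a,c)$ {\it splits at $\nu$} if $a\succeq\nu0$ and $c\succeq\nu1$. A pair splits at no more than one $\nu$. Take variables $x_a$, $y_c$, $z_\nu$, and a variable $w_{ac}$ for each pair that splits.

\begin{definition}
Let
$$
P_\ell:=\sum_{\nu}\ \sum_{(a,c)\text{ splits at }\nu}x_a\,z_\nu\,w_{ac}\,y_c .
$$
\end{definition}

Thus $P_\ell=x^THy$, where $H$ is an $n\times n$ matrix of quadrics whose blocks are arranged as in the upper half of a hierarchical matrix \cite{Hac}.

\begin{example}
When $\ell=2$,
$$
H=\begin{pmatrix}
0& z_0W_{12}& z_\emptyset W_{13}& z_\emptyset W_{14}\\
 &0& z_\emptyset W_{23}& z_\emptyset W_{24}\\
 & &0& z_1W_{34}\\
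 & & &0
\end{pmatrix},
$$
where the $W_{ij}$ are $4\times 4$ matrices of distinct variables. This is the limit as $\ep\to0$ of the commutator of
$$
\begin{pmatrix}
0& \frac1\ep W_{12}& W_{13}& W_{14}\\
 &0& W_{23}& W_{24}\\
 & &0& \frac1\ep W_{34}\\
 & & &0
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
0&&&\\ &\ep z_0\Id&&\\ &&z_\emptyset\Id&\\ &&&(z_\emptyset+\ep z_1)\Id
\end{pmatrix}.
$$
\end{example}

\begin{proposition}\label{upperprop}
One has $\uwid(P_\ell)\leq 2n$, $\uabp(P_\ell)\leq 4n+2$ and $\udc(P_\ell)\leq 4n+1$. Moreover $\wid(P_\ell)\leq\max\{n,\ell n/2\}$ and $\abp(P_\ell)\leq \ell n/2+2n+2$.
\end{proposition}

\begin{proof}
For a word $a=a_1\cdots a_{2\ell}$, define the linear form
$$
p_a:=\sum_{j=0}^{\ell-1}\ep^j\,a_{j+1}\,z_{a_1\cdots a_j}.
$$
If $(a,c)$ splits at $\nu$, the terms with $j<|\nu|$ are the same in $p_a$ and $p_c$, so
$$
p_c-p_a=\ep^{|\nu|}z_\nu+O(\ep^{|\nu|+1}).
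$$
Let $D_\ep$ be the diagonal matrix with entries $p_a$. Let $W_\ep$ have $(a,c)$-entry $\ep^{-|\nu|}w_{ac}$ if $(a,c)$ splits at $\nu$, and zero if it does not split. The $(a,c)$-entry of $W_\ep D_\ep-D_\ep W_\ep$ is that of $W_\ep$ multiplied by $p_c-p_a$. Hence
\begin{equation}\label{approx}
x^T\begin{pmatrix}W_\ep&-D_\ep\end{pmatrix}\begin{pmatrix}D_\ep\\ W_\ep\end{pmatrix}y=P_\ell+O(\ep).
\end{equation}
The left hand side is a program with inner layers of sizes $n,2n,n$, which gives the first three bounds.

For an exact program, compute the $x_a$ in the first layer and the $\ell n/2$ products $x_az_\nu$ with $a\succeq\nu0$ in the second. The third layer computes the $n$ coefficients of the $y_c$.
\end{proof}

\begin{remark}\label{facerem}
The left hand side of \eqref{approx} is obtained from its value at $\ep=1$ by rescaling the variables. So $P_\ell$ consists of the terms on one face of the Newton polytope of a polynomial of size at most $4n+2$. Limits of this kind are studied in \cite{GMQ}.
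\end{remark}

\section{From programs and determinants to subspaces}\label{redsect}

\subsection{Sums of products of quadrics}
For a quartic form $P$, let $\str_2(P)$ be the smallest $q$ such that $P=g_1h_1+\cdots+g_qh_q$ with the $g_i,h_i$ quadratic forms. The following lemma is known in substance, see \cite{GGIL} for programs and \cite{CKV} for determinants. We include a proof to have explicit constants.

\begin{lemma}\label{strlem}
If $P$ is a nonzero quartic form, then $\str_2(P)\leq\wid(P)$, $\str_2(P)\leq\abp(P)$ and $\str_2(P)\leq 4\dc(P)$.
\end{lemma}

\begin{proof}
For the first inequality, write $P=(M_1M_2)(M_3M_4)$.

For the second, split each label of a program into its constant and linear parts. Then $P$ is a sum over paths from the source to the sink with four marked edges, where a marked edge contributes its linear part and any other edge its constant part. Sort the terms by the vertex $v$ at which the second marked edge ends. The portions of the path before and after $v$ may be chosen independently, so the terms for a given $v$ add up to a product of two quadratic forms.

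For the third, let $P=\det M$ with $M$ of size $m$, and let $k\geq1$ be the corank of $M(0)$. After constant row and column operations, which only rescale $P$, we may assume
$$
M=\begin{pmatrix}N_1&N_2\\ N_3&\Id+N\end{pmatrix},
$$
where $N$ and the $N_i$ are matrices of linear forms and $N_1$ is $k\times k$. As power series, $P=\det(\Id+N)\det S$, where
$$
S=N_1-N_2N_3+N_2NN_3-N_2N^2N_3+\cdots .
$$
Since $\det(\Id+N)$ has constant term $1$, $P$ is the term of lowest degree of $\det S$. In particular $k\leq4$.

If $k=1$, then $P=-(N_2N)(NN_3)$ is a sum of $m-1$ products of quadrics. If $k=2$, then $P$ is a sum of two products of quadrics and four products of a linear form with an entry of $N_2NN_3$. Each of the latter is a sum of $m-2$ products of quadrics. If $k=3$, then $P$ is a sum of nine products of an entry of $N_2N_3$ with a cofactor of $N_1$, up to sign. If $k=4$, then $P=\det N_1$ is a sum of six products of $2\times2$ minors. As $k\leq m$, there are at most $4m$ products in each case.
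\end{proof}

\subsection{The coefficients of the $w_{ac}$}
Let $A,B,C$ be the spans of the $x_a$, the $z_\nu$ and the $y_c$ respectively, and identify the forms that are trilinear in $x,z,y$ with $A\ot B\ot C$. For a word $\eta$, let $A_\eta\subset A$ be spanned by the $x_a$ with $a\succeq\eta$, and define $C_\eta\subset C$ similarly.

\begin{lemma}\label{coverlem}
Let $q=\str_2(P_\ell)$. There are subspaces $U\subset A\ot B$, $V\subset B\ot C$ and $R\subset A\ot C$, each of dimension at most $2q$, such that
\begin{equation}\label{cover}
A_{\nu0}\ot z_\nu\ot C_{\nu1}\subset U\ot C+A\ot V+R\ot B\qquad\text{for all }\nu .
\end{equation}
\end{lemma}

\begin{proof}
Write $P_\ell=\sum_{i=1}^qg_ih_i$. Let $g_i^{xz}$ denote the part of $g_i$ that is bilinear in $x$ and $z$, and so on. Since $P_\ell$ is linear in each of $x,y,z,w$,
$$
P_\ell=\sum_{i=1}^q\big(g_i^{xz}h_i^{yw}+h_i^{xz}g_i^{yw}+g_i^{zy}h_i^{xw}+h_i^{zy}g_i^{xw}+g_i^{xy}h_i^{zw}+h_i^{xy}g_i^{zw}\big).
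$$
Let $U$ be spanned by the $g_i^{xz},h_i^{xz}$, let $V$ be spanned by the $g_i^{zy},h_i^{zy}$, and let $R$ be spanned by the $g_i^{xy},h_i^{xy}$. If $(a,c)$ splits at $\nu$, the coefficient of $w_{ac}$ on the left is $x_az_\nu y_c$, and on the right it lies in $U\ot C+A\ot V+R\ot B$.
\end{proof}

\section{Intersections of subspaces in $A\ot B\ot C$}\label{slopesect}

In this section $A,B,C$ are arbitrary vector spaces. Cancellation between the first two summands of \eqref{cover} is governed by intersections of the form $(U\ot C)\cap(A\ot V)$. Such an intersection can be large: for $U=A\ot b$ and $V=b\ot C$ its dimension is $\dim U\dim V$. We show that it is small unless much of $V$ lies over a small subspace of $B$.

\subsection{The slope inequality}

\begin{definition}
The {\it slopes} of $U\subset A\ot B$ and $V\subset B\ot C$ are
$$
\mu(U):=\max_{0\neq F\subset B}\frac{\dim U\cap(A\ot F)}{\dim F},\qquad
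\mu(V):=\max_{0\neq F\subset B}\frac{\dim V\cap(F\ot C)}{\dim F}.
$$
They are zero if $B=0$.
\end{definition}

The next proof uses the uniqueness of a maximal destabilizing subobject, an argument that goes back to Harder and Narasimhan \cite{HN}. The statement is a relative of the theorems on tensor products of semistable objects, such as that of \cite{FW}.

\begin{proposition}\label{slopeprop}
For all $U\subset A\ot B$ and $V\subset B\ot C$,
$$
\dim\,(U\ot C)\cap(A\ot V)\leq\min\{\mu(V)\dim U,\ \mu(U)\dim V\}.
$$
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first bound. Fix $V$, and for $U\subset A\ot B$ set
$$
I(U):=(U\ot C)\cap(A\ot V),\qquad \phi(U):=\dim I(U)-\mu(V)\dim U .
$$
Since $I(U+U')\supset I(U)+I(U')$ and $I(U\cap U')=I(U)\cap I(U')$, we have
$$
\phi(U+U')+\phi(U\cap U')\geq\phi(U)+\phi(U').
$$
Thus the sum of two subspaces maximizing $\phi$ also maximizes $\phi$, and there is a unique largest maximizer $U_0$. The function $\phi$ is invariant under $GL(A)$, so $U_0$ is too. Hence $U_0=A\ot F$ for some $F\subset B$. Then $I(U_0)=A\ot(V\cap(F\ot C))$, and
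$$
\phi(U_0)=\dim A\cdot\big(\dim V\cap(F\ot C)-\mu(V)\dim F\big)\leq0 .
$$
Therefore $\phi(U)\leq 0$ for every $U$.
\end{proof}

\subsection{The inequality along a flag}
Let $0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_p=B$ be a flag. For $U\subset A\ot B$, let $U_i$ be the image of $U\cap(A\ot F_i)$ in $A\ot(F_i/F_{i-1})$. We call the $U_i$ the {\it graded pieces} of $U$. Their dimensions add up to $\dim U$. Define $V_i\subset(F_i/F_{i-1})\ot C$ in the same way.

\begin{corollary}\label{flagcor}
$\dim\,(U\ot C)\cap(A\ot V)\leq\sum_{i=1}^p\mu(V_i)\dim U_i$.
\end{corollary}

\begin{proof}
An element of the intersection that lies in $A\ot F_i\ot C$ belongs to both $(U\cap(A\ot F_i))\ot C$ and $A\ot(V\cap(F_i\ot C))$. Its image modulo $A\ot F_{i-1}\ot C$ thus lies in $(U_i\ot C)\cap(A\ot V_i)$. Apply Proposition \ref{slopeprop} for each $i$ and add.
\end{proof}

\section{A lower bound that does not pass to limits}\label{lowersect}

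We return to the spaces $A,B,C$ of \S\ref{redsect}. The idea is as follows. The words $\nu$ of length $j$ give blocks of side $t=n/2^{j+1}$. We filter $U$ and $V$ by decreasing slope. Pieces of slope much larger than $t$ lie over a small subspace of $B$, which we set to zero while keeping most of these blocks. Pieces of slope much smaller than $t$ produce too little cancellation to be useful. So each $j$ requires a total dimension of order $n$ in slopes near its own $t$. Adding contributions from different scales in this way is familiar from the lower bound for superconcentrators of depth two \cite{RT}.

\begin{theorem}\label{coverthm}
If $U\subset A\ot B$, $V\subset B\ot C$ and $R\subset A\ot C$ satisfy \eqref{cover}, then
$$
9\dim U+9\dim V+4\dim R\geq\frac{\ell n}2 .
$$
\end{theorem}

\begin{proof}
{\it Step 1: the flag.} For $F\subset B$ set
$$
\delta(F):=\dim U\cap(A\ot F)+\dim V\cap(F\ot C).
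$$
Put $F_0=0$. Given $F_{i-1}\neq B$, choose $F_i\supsetneq F_{i-1}$ to maximize
$$
\theta_i:=\frac{d_i}{\dim F_i/F_{i-1}},\qquad\text{where } d_i:=\delta(F_i)-\delta(F_{i-1}).
$$
The process ends with some $F_p=B$, and $\sum_id_i=\dim U+\dim V$. Since $F_{i+1}$ was a candidate for $F_i$, we have $\theta_1\geq\cdots\geq\theta_p\geq0$.

The images of $U$ and $V$ in $A\ot(B/F_{i-1})$ and $(B/F_{i-1})\ot C$ have slope at most $\theta_i$. Indeed, for $F\supsetneq F_{i-1}$, the image of $V$ meets $(F/F_{i-1})\ot C$ in dimension
$$
\dim V\cap(F\ot C)-\dim V\cap(F_{i-1}\ot C)\leq\delta(F)-\delta(F_{i-1})\leq\theta_i\dim F/F_{i-1},
$$
and likewise for $U$. In particular the graded pieces satisfy
\begin{equation}\label{pieces}
\mu(V_i)\leq\theta_i,\qquad \dim U_i\leq d_i .
\end{equation}

\smallskip
{\it Step 2: the words of one length.} Fix $0\leq j<\ell$ and let $t=n/2^{j+1}$. Let $s$ be the number of indices $i$ with $\theta_i>t/4$, and denote images modulo $F_s$ by a bar. By Step 1,
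\begin{equation}\label{smallslope}
\mu(\bar U)\leq \frac t4,\qquad \dim F_s=\sum_{i\leq s}\frac{d_i}{\theta_i}.
\end{equation}
Let $J$ be the set of words $\nu$ of length $j$ with $z_\nu\notin F_s$. As the $z_\nu$ are linearly independent,
\begin{equation}\label{Jsize}
|J|\geq2^j-\dim F_s .
\end{equation}
Define
$$
X=\bigoplus_{\nu\in J}A_{\nu0}\ot\bar z_\nu,\qquad
Y=\bigoplus_{\nu\in J}\bar z_\nu\ot C_{\nu1},\qquad
L=\bigoplus_{\nu\in J}A_{\nu0}\ot\bar z_\nu\ot C_{\nu1}.
$$
The sums are direct because the $A_{\nu0}$, and also the $C_{\nu1}$, are spanned by disjoint sets of $t$ variables. So $\dim X=\dim Y=|J|t$ and $\dim L=|J|t^2$. Note that $L\subset X\ot C$ and $L\subset A\ot Y$.

Write $\mathcal U=\bar U\ot C$ and $\mathcal V=A\ot\bar V$. By \eqref{cover}, $L\subset\mathcal U+\mathcal V+R\ot\bar B$. Since $\dim\bar B<2^\ell$,
\begin{equation}\label{threespaces}
|J|t^2-2^\ell\dim R\ \leq\ \dim L\cap(\mathcal U+\mathcal V)\ \leq\ \dim L\cap\mathcal U+\dim\,(L+\mathcal U)\cap\mathcal V .
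\end{equation}
The second inequality holds for any three subspaces, the difference of its two sides being $\dim\mathcal U\cap\mathcal V$.

We bound the two terms on the right. By Proposition \ref{slopeprop} and \eqref{smallslope},
$$
\dim L\cap\mathcal U\leq\dim\,(\bar U\ot C)\cap(A\ot Y)\leq\frac t4\dim Y=\frac{|J|t^2}4 .
$$
For the second term let $U'=\bar U+X$, so that $L+\mathcal U\subset U'\ot C$. Use the flag of $\bar B$ formed by the $F_i/F_s$ with $i\geq s$. The graded pieces of $\bar U$ and $\bar V$ are the $U_i$ and $V_i$ with $i>s$. Those of $U'$ satisfy $U'_i\supset U_i$ and
$$
\sum_{i>s}(\dim U'_i-\dim U_i)=\dim U'-\dim\bar U\leq\dim X .
$$
Since $\theta_i\leq t/4$ for $i>s$, Corollary \ref{flagcor} and \eqref{pieces} give
$$
\dim\,(L+\mathcal U)\cap\mathcal V\leq\sum_{i>s}\theta_i\dim U'_i\leq\sum_{i>s}\theta_id_i+\frac{|J|t^2}4 .
$$
Substituting both bounds in \eqref{threespaces} yields
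$$
\frac{|J|t^2}2\leq\sum_{i>s}\theta_id_i+2^\ell\dim R .
$$
Multiply by $2/t$ and use \eqref{smallslope}, \eqref{Jsize} and $2^jt=n/2$. We obtain
\begin{equation}\label{onelevel}
\frac n2\leq\sum_{\theta_i>t/4}\frac t{\theta_i}\,d_i+\sum_{\theta_i\leq t/4}\frac{2\theta_i}t\,d_i+\frac{2^{\ell+1}}t\dim R .
\end{equation}

\smallskip
{\it Step 3: summing over the lengths.} The numbers $\theta_i,d_i$ do not depend on $j$, while $t$ runs through distinct powers of two. For any $\theta>0$,
$$
\sum_{t<4\theta}\frac t\theta\leq8,\qquad\sum_{t\geq4\theta}\frac{2\theta}t\leq1,
$$
and an index with $\theta_i=0$ contributes nothing. Also
$$
\sum_{j=0}^{\ell-1}\frac{2^{\ell+1}\,2^{j+1}}n\leq\frac{4^{\ell+1}}n=4 .
$$
Adding \eqref{onelevel} over $0\leq j<\ell$ gives $\ell n/2\leq9\sum_id_i+4\dim R$, as claimed.
\end{proof}

\begin{corollary}\label{strcor}
$\str_2(P_\ell)\geq\ell n/88$.
\end{corollary}

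\begin{proof}
By Lemma \ref{coverlem} and Theorem \ref{coverthm}, $44\str_2(P_\ell)\geq\ell n/2$.
\end{proof}

\begin{remark}
Step 2 needs the coefficients of all the $w_{ac}$ in a block to contain exactly the same vector $z_\nu$, since this is what makes $X$ and $Y$ small. In \eqref{approx} these vectors agree only modulo $\ep$. This is where the argument distinguishes $P_\ell$ from its approximations.
\end{remark}

\begin{remark}
The proofs in \S\S\ref{redsect}--\ref{lowersect} are valid over any algebraically closed field, so the lower bounds hold over every field. The identity \eqref{approx} holds over $\mathbb Z[\ep,\ep^{-1}]$.
\end{remark}

\section{Gaps between size and border size}\label{gapsect}

\subsection{Quartics}

\begin{theorem}\label{mainthm}
Let $\ell\geq1$ and $n=4^\ell$. The quartic $P_\ell$ satisfies
\begin{align*}
\uabp(P_\ell)&\leq4n+2, & \abp(P_\ell)&\geq\tfrac1{176}\,n\log_2n,\\
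\uwid(P_\ell)&\leq2n, & \wid(P_\ell)&\geq\tfrac1{176}\,n\log_2n,\\
\udc(P_\ell)&\leq4n+1, & \dc(P_\ell)&\geq\tfrac1{704}\,n\log_2n .
\end{align*}
The three lower bounds are sharp up to a constant factor.
\end{theorem}

\begin{proof}
Combine Proposition \ref{upperprop}, Lemma \ref{strlem} and Corollary \ref{strcor}, using $\log_2n=2\ell$.
\end{proof}

\begin{remark}
The program in \eqref{approx} is the sum of two programs, which read the groups of variables in the orders $(x,w,z,y)$ and $(x,z,w,y)$. For one fixed order, limits give no saving by \cite{Nis}. Two orders already give an unbounded saving.
\end{remark}

\subsection{The order of approximation}
Suppose a program of size $s$, whose labels have coefficients in $\BC[\ep]$, computes $\ep^hP+O(\ep^{h+1})$. We say it approximates $P$ to {\it order} $h$. As in Bini's argument for tensors \cite{Bin}, one then has $\abp(P)\leq(h+1)s$. Indeed, replace each vertex $v$ by copies $v_0,\ldots,v_h$, and label the edge from $u_i$ to $v_k$ by the coefficient of $\ep^{k-i}$ in the label from $u$ to $v$.

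\begin{corollary}\label{ordercor}
For every $h\geq0$ there is a quartic $P$ and a program, of size $s$ say, approximating $P$ to order $h$, such that $\abp(P)\geq(h+1)s/400$.
\end{corollary}

\begin{proof}
Take $P=P_\ell$ with $\ell=h+1$, and replace $W_\ep$ by $\ep^hW_\ep$ in \eqref{approx}. Then $s=4n+2$, and $\abp(P)\geq\ell n/88\geq\ell s/400$ because $n\geq4$.
\end{proof}

\subsection{Other degrees}

\begin{proposition}\label{cubicprop}
If $P$ is a nonzero form of degree two or three, then $\abp(P)\leq4\,\uabp(P)+2$, $\wid(P)\leq2\,\uwid(P)$ and $\dc(P)\leq8\,\udc(P)+1$.
\end{proposition}

\begin{proof}
Let $d=\deg P$. Let $e(P)$ be the smallest dimension of a space $E$ of linear forms such that $P$ lies in the square of the ideal generated by $E$. The forms of degree $d$ with $e\leq k$ are a closed set, as they are swept out by a vector bundle over a Grassmannian. Writing $P$ in terms of a basis of $E$ gives
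$$
\wid(P)\leq e(P),\qquad\abp(P)\leq2e(P)+2,\qquad\dc(P)\leq2e(P)+1 .
$$
It remains to bound $e(P)$ by the border measures.

Consider a program of size $s$. For each vertex $v$, take the linear parts of the polynomials computed from the source to $v$ and from $v$ to the sink. Sorting the terms of degree three by their second marked edge shows that the cubic part of the output lies in the square of the ideal of these $2s$ forms. The quadratic part is a sum of $s$ products of linear forms, by sorting its terms by the end of the first marked edge. By closedness, $e(P)\leq2\,\uabp(P)$. Using the entries of $M_1$ and $M_d$ gives $e(P)\leq2\,\uwid(P)$ in the same way.

Now let $m=\udc(P)$. We show $e(P)\leq4m$, following the Hessian method of \cite{MR,LMR}. The Hessian of the $m\times m$ determinant has rank at most $2m$ at every singular matrix \cite{MR}. Every zero of $P$ is a limit of zeros of its approximations, so the Hessian $H_P$ has rank at most $2m$ at every zero of $P$. If $d=2$ this says $e(P)\leq2m$. If $P$ is a product of three linear forms, then $e(P)\leq2$.

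Otherwise $P$ is a cubic with an irreducible factor $g$ of degree at least two. Let $\rho$ be the maximal rank of $H_P$. A nonzero $\rho\times\rho$ minor of $H_P$ has degree $\rho$. If $\rho>2m$, it is divisible by $g^{\rho-2m}$, as one sees from the Smith form over the local ring at $g$. Hence $\rho\leq4m$. Let $K$ be the kernel of $H_P$ at a point where the rank is $\rho$. The entries of $H_P$ are linear and its rank cannot increase, so $u^TH_P(x)v=0$ for all $u,v\in K$ and all $x$. Thus $P$ lies in the square of the ideal generated by the annihilator of $K$, and $e(P)\leq\rho$.
\end{proof}

\begin{theorem}\label{dichthm}
Each of the ratios $\abp/\uabp$, $\wid/\uwid$ and $\dc/\udc$ is bounded on the nonzero forms of degree $d\geq1$, in any number of variables, if and only if $d\leq3$.
\end{theorem}

\begin{proof}
The case $d=1$ is trivial, and the cases $d=2,3$ are Proposition \ref{cubicprop}. For $d\geq4$ take $P=u^{d-4}P_\ell$ with $u$ a new variable. Appending a path to \eqref{approx} shows that its three border measures are at most $4n+d-2$. Setting $u=1$ shows $\abp(P)\geq\abp(P_\ell)$ and $\dc(P)\geq\dc(P_\ell)$. Finally $\wid(P)\geq(\abp(P)-2)/(d-1)$. Now apply Theorem \ref{mainthm}.
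\end{proof}

\begin{question}
Is there a fixed degree in which $\abp(P)\geq\uabp(P)^{1+c}$, for some $c>0$ and forms $P$ of arbitrarily large border size? For quartics, is the logarithmic ratio of Theorem \ref{mainthm} the largest possible?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} E.~Allender and F.~Wang, \emph{On the power of algebraic branching programs of width two}, Comput. Complexity \textbf{25} (2016), 217--253.

\bibitem{BD} B.~Baily and A.~Danelon, \emph{Closedness of bounded strength and partition rank loci}, arXiv:2610.28792.

\bibitem{BBOV} E.~Ballico, A.~Bik, A.~Oneto, and E.~Ventura, \emph{The set of forms with bounded strength is not closed}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 371--380.

\bibitem{Bin} D.~Bini, \emph{Relations between exact and approximate bilinear algorithms. Applications}, Calcolo \textbf{17} (1980), 87--97.

\bibitem{BIMPS} M.~Bl\"aser, C.~Ikenmeyer, M.~Mahajan, A.~Pandey, and N.~Saurabh, \emph{Algebraic branching programs, border complexity, and tangent spaces}, 35th Computational Complexity Conference, 2020, arXiv:2003.04834.

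\bibitem{BIZ} K.~Bringmann, C.~Ikenmeyer, and J.~Zuiddam, \emph{On algebraic branching programs of small width}, J. ACM \textbf{65} (2018), no.~5, Art.~32.

\bibitem{CKV} A.~Chatterjee, M.~Kumar, and B.~L. Volk, \emph{Determinants vs. algebraic branching programs}, 15th Innovations in Theoretical Computer Science Conference, 2024.

\bibitem{DL} P.~Dutta and V.~Lysikov, \emph{Recent advances in debordering methods}, arXiv:2510.13049.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{GGIL} F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer, and V.~Lysikov, \emph{Degree-restricted strength decompositions and algebraic branching programs}, FSTTCS, 2022.

\bibitem{GMQ} J.~A. Grochow, K.~D. Mulmuley, and Y.~Qiao, \emph{Boundaries of VP and VNP}, ICALP, 2016.

\bibitem{Hac} W.~Hackbusch, \emph{A sparse matrix arithmetic based on $\mathcal H$-matrices. Part I}, Computing \textbf{62} (1999), 89--108.

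\bibitem{HN} G.~Harder and M.~S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{LMR} J.~M. Landsberg, L.~Manivel, and N.~Ressayre, \emph{Hypersurfaces with degenerate duals and the geometric complexity theory program}, Comment. Math. Helv. \textbf{88} (2013), 469--484.

\bibitem{MR} T.~Mignon and N.~Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004), no.~79, 4241--4253.

\bibitem{MS} K.~D. Mulmuley and M.~Sohoni, \emph{Geometric complexity theory I: An approach to the P vs. NP and related problems}, SIAM J. Comput. \textbf{31} (2001), 496--526.

\bibitem{Nis} N.~Nisan, \emph{Lower bounds for non-commutative computation}, 23rd ACM Symposium on Theory of Computing, 1991, pp.~410--418.

\bibitem{RT} J.~Radhakrishnan and A.~Ta-Shma, \emph{Bounds for dispersers, extractors, and depth-two superconcentrators}, SIAM J. Discrete Math. \textbf{13} (2000), 2--24.

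\bibitem{She} K.~Sheshadri, \emph{Determinant boundaries and gaps in determinantal complexity}, arXiv:2611.03554.

\bibitem{Val} L.~G. Valiant, \emph{Completeness classes in algebra}, 11th ACM Symposium on Theory of Computing, 1979, pp.~249--261.

\end{thebibliography}

\end{document}
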